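\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand\del{\partial}
\newcommand\RR{\mathbb R}
\newcommand\TT{\mathbb T}
\newcommand\Ical{\mathcal I}
\newcommand\Mh{\widehat M}
\newcommand\one{\mathbf 1}
\newcommand\nn{\mathbf n}
\newcommand\chit{\widetilde\chi}
\DeclareMathOperator\TV{TV}
\DeclareMathOperator\dive{div}
\DeclareMathOperator\dist{dist}
\DeclareMathOperator\sgn{sgn}
\DeclareMathOperator\Per{Per}

\begin{document}

\title{Uniform total variation bounds for the finite volume method\\
on unstructured triangulations of spacetimes with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study monotone finite volume schemes for nonlinear scalar conservation laws on unstructured, quasi-uniform triangulations of size $h$. Their analysis has long rested on the weak BV estimate, which allows the variation of the discrete solution to grow like $h^{-1/2}$. We prove that this growth does not occur. For every monotone numerical flux and for data of bounded variation, the variation weighted by the numerical viscosity is bounded independently of $h$. For fluxes of Lax--Friedrichs type, the full spacetime total variation is bounded. The result holds in every dimension, for explicit and implicit schemes, for flux fields of differential forms on a compact spacetime, and up to the boundary. We also show that the total variation on a single time slice admits no such bound, even for the Lax--Friedrichs flux on a fixed mesh. The proof uses a concave function of the local volume fractions of the level sets, measured at the scale $h^{1/2}$.
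\end{abstract}

\section{Introduction}

On Cartesian grids, monotone schemes for scalar conservation laws diminish the total variation, and their convergence follows from Helly's theorem \cite{CM,Sanders}. This argument relies on the product structure of the grid and is not available on unstructured meshes. There, the dissipation of one convex entropy controls the squares of the jumps of the discrete solution. By the Cauchy--Schwarz inequality, its variation is then at most of order $h^{-1/2}$, where $h$ is the mesh size. This \emph{weak BV estimate} underlies the theory built in \cite{CGH,CCL95,EGH}. It gives no compactness, so convergence is obtained through measure-valued solutions. It is also the origin of the exponent $1/4$ in the error estimates of \cite{CCL94,Vila}.

It is natural to ask whether the factor $h^{-1/2}$ is really there. Despr\'es \cite{Despres} showed that the total variation of the upwind scheme can blow up, a scheme whose numerical viscosity vanishes on faces parallel to the flow. For linear advection, Merlet and Vovelle \cite{MV} and Delarue and Lagouti\`ere \cite{DL} went beyond the weak BV estimate, by superposition and by a Markov chain representation, respectively. For nonlinear equations we know of no improvement of the bound $h^{-1/2}$, whatever the numerical flux; see \cite{EGH} and the discussion in \cite{CMS}.

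We address this question for the conservation laws
\begin{equation}\label{claw}
d\big(\omega(u)\big)=0,\qquad u:M\to\RR,
\end{equation}
where $\omega$ is a family of $n$-forms on an $(n+1)$-manifold $M$ with boundary. This class was introduced by LeFloch and Okutmustur \cite{LO}. It contains the Euclidean equations and the equations on Riemannian and Lorentzian manifolds \cite{ABL,BL}. Giesselmann and LeFloch \cite{GL} formulated the finite volume method for \eqref{claw} in terms of total flux functions, and proved its convergence in the presence of a boundary by means of measure-valued solutions.

Our main result is that \emph{the weak BV estimate holds with a constant in place of $h^{-1/2}$}. It applies to the scheme of \cite{GL}, and to implicit schemes on triangulations that are not adapted to any foliation. If the numerical viscosity does not degenerate, it is a bound on the total variation itself. For instance, consider $\del_tu+\dive f(u)=0$ on a torus, with data in $BV\cap L^\infty$ and the Lax--Friedrichs flux on an arbitrary quasi-uniform polyhedral mesh. We obtain
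\begin{equation}\label{model}
\sum_{t_j\le T}\Delta t\sum_{e=K|L}|e|\,|u_K^j-u_L^j|\le C,
\end{equation}
with $C$ independent of $h$. Convergence then follows from Helly's theorem, as on a Cartesian grid. We also prove that the sum over $j$ in \eqref{model} cannot be replaced by a supremum. Thus the bound holds in spacetime and fails on individual time slices. We do not treat strongly graded meshes or re-entrant corners, and we do not discuss error estimates.

The idea is best seen on the model $\del_tu+\dive f(u)=h\dive(A\nabla u)$, where a merely measurable, uniformly elliptic matrix $A$ plays the role of the mesh. Let $\Phi(t,x,k)$ be the volume fraction of the set $\{u(t)>k\}$ near $x$, at the scale $R=h^{1/2}$. Let $P(t,x,k)$ be the density of its perimeter at the same scale, so that $\iint P\,dx\,dk=\TV(u(t))$. The product of the averaged entropy dissipation and of $|\del_k\Phi|$ dominates $hP^2$. For the concave function $H(\Phi)=(\Phi(1-\Phi))^p$ with $0<p<1$, this leads to
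\[
\frac{d}{dt}\iint H(\Phi)\,dx\,dk+c\,h\iint|H''(\Phi)|\,P^2\,dx\,dk\le C\iint H(\Phi)\,dx\,dk .
\]
If $p$ is close to $1$, the isoperimetric inequality shows that the functional is initially $O(R)$. The Cauchy--Schwarz inequality then bounds $\iiint P$, and the powers of $h$ cancel. No derivative of $A$ is needed. Two further steps are required for the scheme. A discrete solution takes finitely many values, so we must interpolate between them to obtain a lower bound on $|\del_k\Phi|$. Moreover, the boundary produces a term of order one, whose sign we determine by a reflection.

Several ingredients have precedents. The kinetic formulation is due to Lions, Perthame and Tadmor \cite{LPT}, and discrete versions of it appear in \cite{MP}. The quadratic functional $\Phi(1-\Phi)$ occurs in Perthame's uniqueness proof \cite{Perthame}. Chen and Karlsen \cite{CK} combine parabolic dissipation measures through the Cauchy--Schwarz inequality. Recovering an $L^1$ gradient bound from a weighted $L^2$ bound is a device of Boccardo and Gallou\"et \cite{BG}. The link between perimeter and smoothed indicator functions is familiar from Ledoux \cite{Ledoux}.

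The paper is organized as follows. Section 2 describes the equations and the schemes, and Section 3 states the results. Section 4 derives a local entropy identity. Section 5 contains the global estimate and the compactness argument. The counterexamples are in the appendix.

\section{Finite volume schemes on a spacetime}

\subsection{Flux fields}

Let $d=n+1\ge2$. The \emph{spacetime} $M$ is a compact oriented $d$-manifold which is a finite product of manifolds with smooth, possibly empty, boundaries. This covers every compact manifold with smooth boundary, and the cylinders $[0,T]\times N$ with $N$ compact. We fix a compact interval $\Ical$, in which all data take their values.

A \emph{flux field} is a family of $n$-forms $\omega(k)$, smooth in $(x,k)\in M\times\Ical$. We assume that it is \emph{geometry-compatible} and admits a \emph{time function} $t\in C^\infty(M)$, that is,
\begin{equation}\label{hyp}
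(d\omega)(k)=0,\qquad dt\wedge\del_k\omega(k)>0,\qquad k\in\Ical .
\end{equation}
The second condition is the global hyperbolicity condition of \cite{GL} with an exact field of observers. It holds for the foliated spacetimes considered there, but it does not require the level sets of $t$ to be homeomorphic to each other.

Lengths, areas $|e|$ and volumes $|K|$ refer to an auxiliary Riemannian metric, whose choice affects only constants. Write $\omega(k)=\iota_{f(k)}\mathrm{vol}$ and $X_k=\del_kf(k)$. After multiplying $t$ by a constant, \eqref{hyp} becomes
\begin{equation}\label{hyp2}
\dive f(k)=\dive X_k=0,\qquad X_k\cdot\nabla t\ge1\qquad\text{on }M .
\end{equation}
We denote outward unit normals by $\nn$, write $a\vee b=\max(a,b)$, and use the entropy flux
\[
\Omega(u,k)=f(u\vee k)-f(k),\qquad\text{for which}\quad-\del_k\Omega(u,k)=\one_{u>k}X_k .
\]
Data $u_B:\del M\to\Ical$ are prescribed on the whole boundary, and include the initial data. The following notion goes back to \cite{BLN}.

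\begin{definition}\label{def:sol}
A function $u\in BV(M;\Ical)$ is an {\rm entropy solution} with data $u_B$ if, for every $k\in\Ical$, one has $\dive\big(\sgn(u-k)(f(u)-f(k))\big)\le0$ in the interior of $M$, and if its trace satisfies, almost everywhere on $\del M$,
\[
\sgn(u-k)\big(f(u)-f(k)\big)\cdot\nn\ge0\qquad\text{for all $k$ between $u$ and $u_B$.}
\]
\end{definition}

\subsection{Triangulations and numerical flux functions}

A \emph{triangulation} is a finite partition of $M$ into Lipschitz cells $K$. The boundary of each cell is a finite union of smooth faces $e$. A face of $K$ either lies in $\del M$ or is shared with exactly one other cell $K_e$. Two cells may share several faces. We assume that
\begin{equation}\label{mesh}
\operatorname{diam}K\le h,\qquad h\,|\del K|\le C_0|K|,\qquad\operatorname{osc}_e\nn\le C_0h^{1/2},
\end{equation}
where the oscillation of the normal is measured in a fixed finite atlas. The first two conditions are the usual quasi-uniformity assumptions. The third holds for faces of bounded curvature. Nothing is assumed about the arrangement of the cells. Such triangulations exist for arbitrarily small $h$ with a fixed $C_0$: subdivide a fixed smooth simplicial triangulation uniformly.

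On each boundary face we are given a value $u_e\in\Ical$. These values form a piecewise constant function $u_B^h$, with minimum $k_-$ and maximum $k_+$. For $e\subset\del M$ we regard $K_e$ as a fictitious cell and set $u_{K_e}=u_e$.

The \emph{total flux function} of a face, oriented outward from $K$, is
\[
q_{K,e}(k)=\int_ei^*\omega(k)=\int_ef(k)\cdot\nn,\qquad\text{so that}\quad\sum_{e\subset\del K}q_{K,e}(k)=0 .
\]
A \emph{monotone numerical flux} on $e$ is a Lipschitz function satisfying
\begin{equation}\label{flux}
\begin{gathered}
Q_{K,e}(u,u)=q_{K,e}(u),\qquad Q_{K,e}(u,v)=-Q_{K_e,e}(v,u),\\
0\le\del_uQ_{K,e}\le L_e,\qquad0\le-\del_vQ_{K,e}\le L_e,\qquad0<L_e\le C_0|e| .
\end{gathered}
\end{equation}
In particular, $q_{K,e}$ is $L_e$-Lipschitz.

The discrete solution is $u^h=u_K$ on $K$. Each scheme assigns a numerical total flux $F_{K,e}$ to every face of every cell, and imposes
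\begin{equation}\label{scheme}
\sum_{e\subset\del K}F_{K,e}=0\qquad\text{for every }K .
\end{equation}
We call $e$ a \emph{monotone face} if $F_{K,e}$ is defined as $Q_{K,e}(u_K,u_{K_e})$.

\paragraph{The implicit scheme.} All faces are monotone, and the triangulation is arbitrary. For small $\tau>0$, the map $u_K\mapsto u_K-\tau\sum_eF_{K,e}$ is order-preserving and fixes the bounds $k_-\le u_K\le k_+$. By Brouwer's theorem, \eqref{scheme} has a solution with values in $[k_-,k_+]$. We let $u^h$ be any such solution.

\paragraph{The explicit scheme of \cite{GL}.} Here $M=[0,T]\times N$, and the first coordinate is a time function. Each cell has a bottom face $e_K^-$ and a top face $e_K^+$, lying in consecutive time slices. Each top face is the bottom face of another cell, unless it lies in the final slice. The remaining faces are called vertical, and they are monotone. With $q_K^+=q_{K,e_K^+}$, one sets
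\[
F_{K,e_K^-}=q_{K,e_K^-}(u_K),\qquad F_{K,e_K^+}=q_K^+(u_K^+),
\]
and \eqref{scheme} determines $u_K^+$. This is the value assigned to the cell above $K$, if there is one. In the first layer, $u_K$ is the datum on $e_K^-$. The data on the final slice are not used. We impose the CFL condition
\begin{equation}\label{CFL}
2\sum_{e\subset\del K\ \mathrm{vertical}}L_e\le\inf_\Ical\del_kq_K^+ ,
\end{equation}
which follows from the one in \cite{GL}. It ensures that $u_K^+$ is well defined and lies in $[k_-,k_+]$.

\section{Total variation theory}

For both schemes, we introduce the flux defects and the \emph{weighted variation}
\[
D_{K,e}=F_{K,e}-q_{K,e}(u_K),\qquad V(u^h)=\sum_K\sum_{e\subset\del K}|D_{K,e}| .
\]
Thus $V$ is the sum of the jumps of $u^h$, weighted by the numerical viscosity of the faces. The weak BV estimate reads $V(u^h)\le Ch^{-1/2}$.

\begin{theorem}[Uniform bound on the weighted variation]\label{main}
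Assume \eqref{hyp}, \eqref{mesh} and \eqref{flux}. Let $u^h$ be given by the implicit scheme, or by the explicit scheme under \eqref{CFL}. Then, for every $u_B\in BV(\del M)$,
\begin{equation}\label{mainest}
V(u^h)\le C\,B,\qquad B:=1+\TV(u_B)+h^{-1}\|u_B^h-u_B\|_{L^1(\del M)},
\end{equation}
where $C$ depends only on $M$, $\omega$, $t$, $\Ical$ and $C_0$.
\end{theorem}

If $u_e$ is the mean of $u_B$ over $e$, and the boundary faces have area at least $ch^n$, then $\|u_B^h-u_B\|_{L^1}\le Ch\TV(u_B)$. In that case $B\le C(1+\TV(u_B))$.

We say that the numerical viscosity is \emph{non-degenerate} if, for some $\nu>0$ and on all monotone faces,
\begin{equation}\label{nondeg}
|Q_{K,e}(u,v)-q_{K,e}(u)|\ge\nu|e|\,|u-v| .
\end{equation}
This holds for the Lax--Friedrichs flux
\begin{equation}\label{LF}
Q_{K,e}(u,v)=\tfrac12\big(q_{K,e}(u)+q_{K,e}(v)\big)+\tfrac\Lambda2|e|(u-v),
\end{equation}
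whenever $\Lambda\ge2\nu+\sup|X_k\cdot\nn|$, the supremum being taken over the monotone faces.

\begin{theorem}[Total variation bound and compactness]\label{tv}
If \eqref{nondeg} holds in addition, then
\[
\TV(u^h)=\sum_{e\not\subset\del M}|e|\,|u_K-u_{K_e}|\le C\,B,
\]
where $C$ now also depends on $\nu$. If $u_B\in BV(\del M;\Ical)$ and $\|u_B^h-u_B\|_{L^1}=O(h)$, then $u^h$ converges in $L^1(M)$ to the unique entropy solution $u\in BV(M;\Ical)$. This solution satisfies $\TV(u)\le C(1+\TV(u_B))$.
\end{theorem}

In particular, entropy solutions of bounded variation exist for all boundary data of bounded variation. No compatibility condition is needed, and the boundary may be characteristic anywhere. For earlier BV bounds on exact solutions with boundary, see \cite{BLN,KMS}.

Condition \eqref{nondeg} cannot be dropped from the first assertion, as Example 1 in the appendix recalls. Our last result shows that the integration in time cannot be dropped either.

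\begin{theorem}[No bound on time slices]\label{slices}
Consider $\del_tu+\del_{x_1}u=0$ on $[0,1]\times\TT^3$, and the explicit scheme with the flux \eqref{LF}, $\Lambda=2$. There is a constant $C_0$ with the following property. For every $A>0$ there are time-independent polyhedral meshes of arbitrarily small size, satisfying \eqref{mesh} and \eqref{CFL}, and discrete initial data with $|u^0|\le1$ and $\TV(u^0)\le C_0$, such that $\TV(u^j)\ge A$ at some time step $t_j\le1$.
\end{theorem}

\section{Local entropy identities}

We write $a\lesssim b$ for $a\le Cb$, with $C$ as in Theorem~\ref{main}, and $a\asymp b$ if $a\lesssim b\lesssim a$.

Let $\alpha=(K,e)$, where $e$ is a monotone face of $K$, and put $D_\alpha=D_{K,e}$ and $L_\alpha=L_e$. By \eqref{flux}, $D_\alpha$ has the sign of $u_K-u_{K_e}$, and $|D_\alpha|\le L_\alpha|u_K-u_{K_e}|$. Let $I_\alpha$ be the interval that starts at $u_K$, points toward $u_{K_e}$, and has length
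\begin{equation}\label{ell}
\ell_\alpha=\frac{|D_\alpha|}{2L_\alpha}\le\frac12|u_K-u_{K_e}| .
\end{equation}
The two intervals attached to one face do not overlap. Let $s_\alpha(k)$ be the fraction of $I_\alpha$ that lies above $k$, and let $\Delta_\alpha(k)=D_\alpha s_\alpha(k)$. If $D_\alpha=0$, we set $\Delta_\alpha=0$ and omit $\alpha$ from all sums. We make the same definitions for fictitious cells, but sums over $\alpha$ run over actual cells only.

By \eqref{scheme}, $\sum_eD_{K,e}=0$. In the explicit scheme, the defect of the bottom face vanishes, and that of the top face is minus the sum of the others. In both schemes, therefore,
\begin{equation}\label{Vell}
V(u^h)\le4\sum_\alpha L_\alpha\ell_\alpha .
\end{equation}

For a smooth function $\psi$, let $\psi_e$ be its mean over $e$. Let $\psi_K$ be its mean over one chosen face of $K$, which is $e_K^+$ in the explicit scheme. For every face, put
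\[
r_e(k)=\int_e(\psi-\psi_e)\big(\Omega(u_K,k)-\Omega(u_{K_e},k)\big)\cdot\nn .
\]

\begin{lemma}[Discrete entropy identity]\label{local}
There are non-negative Lipschitz functions $\mu_e(k)$ and $\mu_K(k)$, vanishing outside $(k_-,k_+)$, and a function $S(y,k)$ on $\del M\times\Ical$, such that for all $\psi\in C^\infty(M)$ and $k\in\Ical$,
\begin{equation}\label{identity}
\begin{aligned}
\int_M\Omega(u^h,k)\cdot\nabla\psi={}&\sum_e\psi_e\mu_e(k)+\sum_K\psi_K\mu_K(k)
+\int_{\del M}\psi\Big(\Omega(u_B^h,k)\cdot\nn+\int_k^{k_+}S\Big)\\
&-\sum_\alpha(\psi_e-\psi_K)\Delta_\alpha(k)+\sum_er_e(k).
\end{aligned}
\end{equation}
Moreover,
\begin{gather}
\mu_e(k)\ge L_\alpha\dist(k,\del I_\alpha)\qquad\text{for }k\in I_\alpha,\ \alpha=(K,e),\label{coercive}\\
|S|\lesssim1,\qquad S(y,k)\,\big(k-u_B^h(y)\big)\ge0 .\label{Ssign}
\end{gather}
\end{lemma}

\begin{proof}
Put $Z_{K,e}(u)=q_{K,e}(u\vee k)-q_{K,e}(k)$. In the explicit scheme, extend the definition of $\Delta$ by
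\[
\Delta_{K,e_K^-}=0,\qquad\Delta_{K,e_K^+}=q_K^+(u_K^+\vee k)-q_K^+(u_K\vee k).
\]

\emph{Step 1: faces.} On an interior face, and on a monotone boundary face, define
\[
\mu_e=Z_{K,e}(u_K)+\Delta_{K,e}+Z_{K_e,e}(u_{K_e})+\Delta_{K_e,e}.
\]
This vanishes on interior top faces. On a monotone face, write $u=u_K$, $v=u_{K_e}$, $q=q_{K,e}$ and $Q=F_{K,e}$, and suppose that $u>v$. Then $\mu_e=0$ outside $(v,u)$. Inside this interval,
\[
\mu_e(k)=Q-q(k)-\big(Q-q(u)-2L_e(u-k)\big)_+-\big(Q-q(v)-2L_e(k-v)\big)_+ .
\]
The two positive parts are supported in $I_{K,e}$ and $I_{K_e,e}$, respectively. Outside these intervals, $\mu_e=Q-q(k)\ge0$ by monotonicity. On $I_{K,e}$,
\[
\mu_e=q(u)-q(k)+2L_e(u-k)\ge L_e(u-k),
\]
and likewise $\mu_e\ge L_e(k-v)$ on $I_{K_e,e}$. The case $u<v$ follows by exchanging the cells. This proves \eqref{coercive}.

\emph{Step 2: cells.} Define $\mu_K=-\sum_e\Delta_{K,e}$. For $k\ge u_K$,
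\[
\mu_K=\sum_{D_\alpha<0}\big(|D_\alpha|-2L_\alpha(k-u_K)\big)_+-\big(q_K^+(u_K^+)-q_K^+(k)\big)_+ .
\]
The sum runs over the monotone faces of $K$, and the last term is absent in the implicit scheme. By \eqref{scheme} and \eqref{CFL},
\[
q_K^+(u_K^+)-q_K^+(k)=-\sum_\alpha D_\alpha-\big(q_K^+(k)-q_K^+(u_K)\big)
\le\sum_{D_\alpha<0}\big(|D_\alpha|-2L_\alpha(k-u_K)\big),
\]
so $\mu_K\ge0$. For $k<u_K$, the relation $\sum_eD_{K,e}=0$ gives
\[
\mu_K=\sum_{D_\alpha>0}\big(D_\alpha-2L_\alpha(u_K-k)\big)_+-\big(q_K^+(k)-q_K^+(u_K^+)\big)_+,
\]
which is non-negative for the same reason. Both expressions vanish outside $(k_-,k_+)$.

\emph{Step 3: boundary.} On the initial and final faces of the explicit scheme, set $\mu_e=0$. On every boundary face, define $T_e$ by
\[
Z_{K,e}(u_K)+\Delta_{K,e}-Z_{K,e}(u_e)=\mu_e+T_e ,
\]
and set $S=-T_e'/|e|$ on $e$. Then $T_e(k_+)=0$. There are three cases.
\begin{itemize}
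\item On a monotone face, $T_e=-\Delta_{K_e,e}$, so $|e|S=2L_e\sgn(u_K-u_e)\one_{I_{K_e,e}}$.
\item On an initial face, $T_e=0$.
\item On a final face, $|e|S=(\one_{u_K^+>k}-\one_{u_e>k})\,\del_kq_K^+$.
\end{itemize}
Each case satisfies \eqref{Ssign}.

\emph{Step 4: summation.} Apply Stokes' theorem in each cell, using $\dive\Omega(u_K,k)=0$. An interior face contributes $\psi_e\big(Z_{K,e}(u_K)+Z_{K_e,e}(u_{K_e})\big)+r_e$. A boundary face contributes
\[
\int_e\psi\,\Omega(u_e,k)\cdot\nn+\psi_e\big(Z_{K,e}(u_K)-Z_{K,e}(u_e)\big)+r_e .
\]
Insert the definitions of $\mu_e$ and $T_e$, and use, for each $K$,
\[
\sum_e\psi_e\Delta_{K,e}=-\psi_K\mu_K+\sum_{e\ \mathrm{monotone}}(\psi_e-\psi_K)\Delta_{K,e}.
\]
This gives \eqref{identity}.
\end{proof}

\section{Global estimates and compactness analysis}

By \eqref{mesh} we have $V(u^h)\lesssim h^{-1}$, so it suffices to treat small $h$. We may also assume that $k_-<k_+$. Throughout this section,
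\[
R=h^{1/2},\qquad p=1-\frac1{2d},\qquad r=1-\frac1d ,
\]
and the level $k$ ranges over $(k_-,k_+)$.

\subsection{An averaging kernel with reflection symmetry}

Replace each factor of $M$ that has a boundary by its double, and call the product $\Mh$. It is a closed manifold containing $M$. The reflections of the factors generate a finite group $\mathcal G$ with fundamental domain $M$. Every $y\in\del M$ is fixed by a reflection $\iota$ for which $\iota M\cap M$ has measure zero.

Choose a Euclidean embedding $E$ of $\Mh$, and embed $\Mh$ again by $x\mapsto(E(gx))_{g\in\mathcal G}$. Then $\mathcal G$ preserves the Euclidean distance $|x-y|$, which is comparable to the geodesic distance. We take the induced metric as our auxiliary metric. Extend $X_k$ smoothly to $\Mh$, with no condition outside $M$. Define
\[
\rho(x,y)=\frac1{Z(x)R^d}\Big(1+\frac{|x-y|^2}{R^2}\Big)^{-4d},\qquad\int_{\Mh}\rho(x,y)\,dy=1,
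\]
so that $Z\asymp1$ and $\rho(gx,gy)=\rho(x,y)$ for $g\in\mathcal G$. Set
\[
\Theta(x)=\int_M\rho\,dy,\qquad\lambda=\Theta(1-\Theta),\qquad\kappa(x)=\int_{\del M}\rho\,dy,\qquad\sigma(x)=1+\frac{\dist(x,\del M)}R .
\]

\begin{lemma}[Properties of the kernel]\label{kernel}
Let $\gamma(x,y,k)=X_k(x)\cdot\nabla_x\rho+X_k(y)\cdot\nabla_y\rho$. Then
\begin{gather}
|\nabla_x\rho|+|\nabla_y\rho|\lesssim\rho/R,\qquad|\gamma|\lesssim\rho,\qquad\Big|\int_M\gamma\,dy\Big|\lesssim\lambda,\label{K1}\\
\lambda\asymp\sigma^{-7d},\qquad\kappa\asymp R^{-1}\sigma^{-7d-1},\qquad\kappa+|\nabla\Theta|\lesssim\lambda/R,\qquad\int_{\Mh}\lambda^p\lesssim R .\label{K2}
\end{gather}
Furthermore, $\lambda\asymp1-\Theta$ on $M$, and $\lambda\asymp\Theta$ outside $M$.
\end{lemma}

\begin{proof}
For a smooth field $X$, we have $|(x-y)\cdot(X(x)-X(y))|\lesssim|x-y|^2$. Hence the bound on $\gamma$ holds for the kernel $Z\rho$. Integrating it in $y$ and integrating by parts gives $|X\cdot\nabla Z|\lesssim1$. The first two bounds in \eqref{K1} follow. Since $X_k$ is divergence-free on $M$,
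\[
\int_{\Mh}\gamma\,dy=-\int_{\Mh\setminus M}\rho\dive X_k\,dy .
\]
Thus $|\int_M\gamma|$ is bounded by both $C\Theta$ and $C(1-\Theta)$. The same argument, with $\int_{\Mh}\nabla_x\rho\,dy=0$, bounds $\nabla\Theta$.

A ball of radius $s\lesssim1$ centered on $\del M$ meets $M$ and its complement in sets of volume $\asymp s^d$. It meets $\del M$ in a set of area $\asymp s^{d-1}$. Also, $\{\sigma\le2^i\}$ has volume $\lesssim2^iR$. The remaining assertions follow by dyadic summation.
\end{proof}

We will often use the following consequence of \eqref{K1}. On a cell, $\rho(x,\cdot)$ varies by a relative amount $O(h/R)=O(R)$.

\subsection{The averaged kinetic equation}

Let $\chi=\one_{u^h>k}$ and $\chi_B=\one_{u_B^h>k}$. By \eqref{mesh} and \eqref{flux}, there is a constant $c_0>0$ such that the numbers $v_\alpha=c_0hL_\alpha/|K|$ have sum at most $1/2$ in each cell. On $K$ we define the interpolated kinetic function
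\[
\chit=\chi+\sum_{\alpha=(K,e)}v_\alpha\big(s_\alpha(k)-\chi\big).
\]
It is non-increasing in $k$, and it satisfies $\chit\ge\chi/2$ and $1-\chit\ge(1-\chi)/2$. For $x\in\Mh$, set
\begin{equation}\label{Phi}
b(x,k)=\frac1{\kappa}\int_{\del M}\rho\,\chi_B\,dy,\qquad\beta=b(1-b),\qquad
\Phi(x,k)=\int_M\rho\,\chit\,dy+(1-\Theta)\,b .
\end{equation}
The function $\Phi$ is smooth in $x$ and non-increasing in $k$. We have
\begin{equation}\label{Philow}
\Phi\ge(1-\Theta)b,\qquad1-\Phi\ge(1-\Theta)(1-b),\qquad|\Phi-b|\le\Theta .
\end{equation}
For a fixed triangulation, $b$ and $\Phi$ stay in a compact subset of $(0,1)$, since the values $k_\pm$ are attained on boundary faces.

Choose a point $x_\alpha\in K$, put $\rho_\alpha=\rho(x,x_\alpha)$, and let $J_\alpha$ be the middle third of $I_\alpha$. The discrete perimeter density is
\[
P(x,k)=\sum_\alpha L_\alpha\,\rho_\alpha\,\one_{J_\alpha}(k).
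\]

\begin{lemma}[Averaged kinetic equation]\label{kinetic}
For small $h$, there is a function $m(x,k)\ge0$, Lipschitz in $k$ and vanishing at $k_\pm$, such that for almost every $k$,
\begin{equation}\label{kin}
X_k\cdot\nabla\Phi=\del_km+\mathcal R+(1-\Theta)X_k\cdot\nabla b-\int_{\del M}\rho\,\big((\chi_B-b)X_k\cdot\nn+S\big)\,dy .
\end{equation}
Here $b=b(x,k)$ under the integral sign, and
\begin{equation}\label{kinbounds}
|\mathcal R|\lesssim R\,P+\min\big(\Phi(1-\Phi),\Theta\big),\qquad m\,|\del_k\Phi|\gtrsim h\,P^2 ,
\end{equation}
where $\del_k\Phi$ denotes the absolutely continuous part of the derivative.
\end{lemma}

\begin{proof}
\emph{Step 1: differentiation.} Fix $x$, take $\psi=\rho(x,\cdot)$ in \eqref{identity}, and apply $-\del_k$. Let $m_0=\sum\psi_e\mu_e+\sum\psi_K\mu_K$. Replacing $\chi$ by $\chit$, we obtain
\begin{equation}\label{kin1}
\int_M\chit\,X_k\cdot\nabla\psi=-\del_km_0+\int_{\del M}\psi\,(\chi_BX_k\cdot\nn+S)+\sum_\alpha g_\alpha-\sum_er_e',
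\end{equation}
where
\[
g_\alpha(k)=(\psi_e-\psi_K)\Delta_\alpha'(k)+v_\alpha\big(s_\alpha(k)-\one_{u_K>k}\big)\int_KX_k\cdot\nabla\psi .
\]
The function $g_\alpha$ is supported in $I_\alpha$, and $|g_\alpha|\lesssim RL_\alpha\rho_\alpha$.

\emph{Step 2: moving the errors to the middle of the intervals.} The lower bound \eqref{coercive} degenerates at the ends of $I_\alpha$. Let $\bar g_\alpha=|J_\alpha|^{-1}\int g_\alpha\,dk$, and write $g_\alpha=\del_kG_\alpha+\bar g_\alpha\one_{J_\alpha}$ with $G_\alpha$ supported in $I_\alpha$. Then
\[
|\bar g_\alpha|\lesssim RL_\alpha\rho_\alpha,\qquad|G_\alpha(k)|\lesssim RL_\alpha\rho_\alpha\dist(k,\del I_\alpha).
\]
Put $m=m_0-\sum_\alpha G_\alpha$. For small $R$, \eqref{coercive} gives
\[
m\gtrsim\sum_\alpha L_\alpha\rho_\alpha\,\ell_\alpha\one_{J_\alpha}.
\]
Each term in the definition of $\Phi$ is non-increasing in $k$, so the definition of $\chit$ gives
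\[
|\del_k\Phi|\gtrsim h\sum_\alpha L_\alpha\rho_\alpha\,\ell_\alpha^{-1}\one_{J_\alpha}.
\]
The Cauchy--Schwarz inequality yields the second bound in \eqref{kinbounds}.

\emph{Step 3: the equation.} By the definition of $\gamma$ and Stokes' theorem,
\[
X_k\cdot\nabla\int_M\rho\,\chit=-\int_M\chit\,X_k\cdot\nabla\psi+\int_M\gamma\,\chit,\qquad
X_k\cdot\nabla\Theta=-\int_{\del M}\rho\,X_k\cdot\nn+\int_M\gamma .
\]
Together with \eqref{kin1}, this gives \eqref{kin} with
\[
\mathcal R=-\sum_\alpha\bar g_\alpha\one_{J_\alpha}+\sum_er_e'+\int_M\gamma\,(\chit-b)\,dy .
\]
The first sum is $O(RP)$. By \eqref{K1}, the last integral is bounded by $C\Theta$ and by $C(\int_M\rho\chit+\lambda b)\le C\Phi$. Writing $\chit-b=(1-b)-(1-\chit)$, we see that it is also bounded by $C(1-\Phi)$.

It remains to bound $r_e'$. It vanishes unless $\chi$ takes different values on the two sides of $e$, where the outer value on a boundary face is $\chi_B$. The function $\psi-\psi_e$ has mean zero on $e$, and $X_k\cdot\nn$ oscillates by $O(h^{1/2})$ there. Hence $|r_e'|\lesssim h|e|\psi_e$. Assign each contributing face to its side on which $\chi=1$. By \eqref{mesh}, the faces assigned to actual cells contribute at most $C\int_M\rho\chi\le C\Phi$. Those assigned to fictitious cells contribute at most $Ch\kappa b\le C(1-\Theta)b\le C\Phi$. Assigning the faces to the other side gives the bound $C(1-\Phi)$. Finally, $\sum_eh|e|\psi_e\lesssim\Theta$.
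\end{proof}

\subsection{The boundary terms}

Let $H(s)=(s(1-s))^p$. This function is concave, H\"older continuous of exponent $p$, and symmetric about $1/2$. With $z=s(1-s)$,
\begin{equation}\label{H}
|H'|\lesssim z^{p-1},\qquad|H''|\asymp z^{p-2},\qquad(H')^2\lesssim|H''|H,\qquad|H''|^{-1}\lesssim H .
\end{equation}
We subtract from $H(\Phi)$ the contribution of the exterior, and work with
\[
G=H(\Phi)-(1-\Theta)H(b).
\]
By \eqref{Philow}, $|G|\lesssim\Theta^p$.

\begin{lemma}[Differential inequality]\label{diffineq}
With $\mathcal E=R^{-1}\lambda^{p-r}\beta^r$, one has
\begin{equation}\label{Gineq}
X_k\cdot\nabla G\le H'(\Phi)\,(\del_km+\mathcal R)+H'(1-\Theta)\int_{\del M}\rho\,|S|\,dy+C\mathcal E .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{kin}, $X_k\cdot\nabla G-H'(\Phi)(\del_km+\mathcal R)$ is the sum of the four terms
\begin{align*}
Y_1&=H(b)\,X_k\cdot\nabla\Theta,&
Y_2&=-H'(\Phi)\int_{\del M}\rho\,(\chi_B-b)X_k\cdot\nn,\\
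Y_3&=(1-\Theta)\big(H'(\Phi)-H'(b)\big)X_k\cdot\nabla b,&
Y_4&=-H'(\Phi)\int_{\del M}\rho\,S .
\end{align*}
Note that $\int_{\del M}\rho|\chi_B-b|=2\kappa\beta$, and consequently $|\nabla b|\lesssim\beta/R$. By \eqref{Philow}, $|H'(\Phi)|\lesssim((1-\Theta)\beta)^{p-1}$. Hence \eqref{K2} gives
\[
|Y_1|+|Y_2|\lesssim R^{-1}\lambda^p\beta^p\le\mathcal E .
\]
The same bound holds for $Y_3$ where $\Theta\ge1/2$. Where $\Theta<1/2$, we have $s(1-s)\gtrsim\beta$ for all $s$ between $b$ and $\Phi$. Therefore
\[
|H'(\Phi)-H'(b)|\lesssim\beta^{p-1}\min(1,\Theta/\beta)\le\beta^{r-1}\Theta^{p-r},
\]
and again $|Y_3|\lesssim\mathcal E$.

To treat $Y_4$, write $S=S^+-S^-$. By \eqref{Ssign}, $S^+\lesssim1-\chi_B$ and $S^-\lesssim\chi_B$. Since $H'$ is decreasing and $H'(1-s)=-H'(s)$, \eqref{Philow} gives
\[
-H'(\Phi)\le H'\big((1-\Theta)(1-b)\big),\qquad H'(\Phi)\le H'\big((1-\Theta)b\big).
\]
We claim that, for $a=b$ and for $a=1-b$,
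\begin{equation}\label{claim}
0\le a\Big(H'\big((1-\Theta)a\big)-H'(1-\Theta)\Big)\lesssim\lambda^{p-r-1}\beta^r .
\end{equation}
If $a\le1/2$, the middle expression is at most $C\lambda^{p-1}a^p$, and $a\asymp\beta$. If $a>1/2$, then $s(1-s)\ge\lambda/2$ between the two arguments, and $1-a\asymp\beta$. The expression is then at most $C\lambda^{p-1}\min(1,\beta/\lambda)$. Both cases give \eqref{claim}.

Now $\int\rho S^+\lesssim\kappa(1-b)$, $\int\rho S^-\lesssim\kappa b$, and $\kappa\lesssim\lambda/R$. Thus $Y_4\le H'(1-\Theta)\int\rho|S|+C\mathcal E$.
\end{proof}

The term containing $|S|$ in \eqref{Gineq} is of order $1/R$ in a layer of width $R$. It is not small, but its integral has a favorable sign.

\begin{lemma}[Reflection inequality]\label{reflection}
If $\varphi\ge0$ is bounded and $\mathcal G$-invariant, then
\[
\int_{\Mh}\varphi(x)\,H'\big(1-\Theta(x)\big)\,\rho(x,y)\,dx\le0\qquad\text{for every }y\in\del M .
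\]
\end{lemma}

\begin{proof}
Let $\iota$ be a reflection fixing $y$. Then $\rho(\iota x,y)=\rho(x,y)$, and
\[
\Theta(\iota x)=\int_{\iota M}\rho(x,\cdot)\le1-\Theta(x).
\]
Hence $H'(1-\Theta(\iota x))\le H'(\Theta(x))=-H'(1-\Theta(x))$. The change of variable $x\mapsto\iota x$ shows that the integral is at most its own negative.
\end{proof}

The regularity of the data enters only through the next lemma.

\begin{lemma}[Contribution of the data]\label{data}
One has $\displaystyle\int_{k_-}^{k_+}\!\!\int_{\Mh}\mathcal E\,dx\,dk\lesssim R\,B$.
\end{lemma}

\begin{proof}
By \eqref{K2}, $\mathcal E\lesssim w\beta^r$ with $w=R^{-1}\sigma^{-7/2}$. Put $\varrho=R\sigma(x)$. For $y\in\del M$,
\begin{equation}\label{normkernel}
\rho(x,y)/\kappa(x)\asymp\varrho^{1-d}\big(1+|x-y|/\varrho\big)^{-8d}.
\end{equation}
Summing over the regions $\{\sigma\asymp2^i\}$, we find $\int w\,dx\lesssim1$ and $\int w\,\rho(x,y)\kappa^{-1}dx\lesssim1$.

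Let $b_0$ be defined as $b$, with $u_B$ in place of $u_B^h$. Then $\beta^r\le(b_0(1-b_0))^r+|b-b_0|^r$. Since $r\ge1/2$, the Cauchy--Schwarz inequality gives
\[
\iint w\,|b-b_0|^r\lesssim\Big(\iint w\,|b-b_0|\Big)^{1/2}\lesssim\|u_B^h-u_B\|_{L^1}^{1/2}\le R\,B .
\]

Fix $k$, and let $E=\{u_B>k\}$. For $j\ge0$, put $\varrho_j=2^j\varrho$, let $B_j$ be the part of $\del M$ within distance $2\varrho_j$ of $x$, and set
\[
\vartheta_j=\varrho_j^{1-d}\min\big(|B_j\cap E|,|B_j\setminus E|\big)\lesssim1 .
\]
Write $b_0(1-b_0)$ as a double integral over $E\times(\del M\setminus E)$, and sort the pairs of points by the larger of their distances to $x$. By \eqref{normkernel},
\[
b_0(1-b_0)\lesssim\sum_{j\ge0}2^{-(6d+2)j}\vartheta_j .
\]
The boundary $\del M$ is a compact Lipschitz manifold of dimension $d-1$, and $r\ge(d-2)/(d-1)$. The relative isoperimetric inequality therefore gives
\[
\vartheta_j^r\lesssim\varrho_j^{2-d}\Per\big(E;B(x,C\varrho_j)\big)+\varrho_j ,
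\]
where the last term covers the radii that exceed a fixed constant. The integral of the right-hand side over $\{\sigma\asymp2^i\}$ is at most $C4^{i+j}R^2(\Per E+1)$. Consequently,
\[
\int_{\Mh}w\,\big(b_0(1-b_0)\big)^r\,dx\lesssim R\,(\Per E+1)\sum_{i,j\ge0}2^{-7i/2}\,2^{-(3d+1)j}\,4^{i+j}\lesssim R\,(\Per E+1).
\]
We conclude by integrating in $k$ and using the coarea formula.
\end{proof}

\subsection{Proof of the variation bounds}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Gamma\ge1$ be a large constant, to be chosen. Let $\varphi$ be the $\mathcal G$-invariant function equal to $e^{-\Gamma t}$ on $M$. It is positive and Lipschitz. Constants that depend on $\Gamma$ are denoted by $C_\Gamma$; the others do not depend on it. In particular,
\begin{equation}\label{phi}
|\varphi(x)/\varphi(y)-1|\le C_\Gamma|x-y| .
\end{equation}
We assume $h$ so small that $C_\Gamma R$ is small. Define
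\[
\mathcal A=\iint_M\varphi\,H(\Phi),\qquad
\mathcal D=h\iint_M\varphi\,|H''(\Phi)|\,P^2,\qquad
W=\sum_\alpha\varphi(x_\alpha)L_\alpha\ell_\alpha ,
\]
where double integrals are taken in $x$ over the indicated set and in $k$ over $(k_-,k_+)$. Multiply \eqref{Gineq} by $\varphi$ and integrate over $\Mh\times(k_-,k_+)$.

\emph{Step 1: transport.} The left-hand side equals $-\iint_{\Mh}G\dive(\varphi X_k)$. On $M$, \eqref{hyp2} gives $-\dive(\varphi X_k)\ge\Gamma\varphi$, and $|G-H(\Phi)|\le1-\Theta\lesssim\lambda$. Outside $M$, $|G|\lesssim\lambda^p$. By \eqref{K2}, the left-hand side is at least $\Gamma\mathcal A-C_\Gamma R$.

\emph{Step 2: dissipation.} For fixed $x$, the function $k\mapsto H'(\Phi)$ is bounded and non-decreasing. Since $m\ge0$ vanishes at $k_\pm$, \eqref{kinbounds} yields
\[
\int H'(\Phi)\,\del_km\,dk=-\int m\,d\big[H'(\Phi)\big]\le-\int m\,|H''(\Phi)|\,|\del_k\Phi|\,dk\le-c\,h\int|H''(\Phi)|\,P^2\,dk .
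\]

\emph{Step 3: remainder.} Let $z=\Phi(1-\Phi)$. By \eqref{H},
\[
|H'(\Phi)|\min(z,\Theta)\lesssim\min\big(H(\Phi),\Theta^p\big).
\]
This part of $H'(\Phi)\mathcal R$ contributes at most $C\mathcal A+C_\Gamma R$. For the other part, $R^2=h$ and \eqref{H} give
\[
C\,|H'(\Phi)|\,R\,P\le\frac c2\,h\,|H''(\Phi)|\,P^2+C'H(\Phi).
\]
We use this inequality on $M$, and at the points outside $M$ where $z\le\Theta$; at those points $H(\Phi)\le\Theta^p$. The first term is absorbed by Step 2, and the second contributes at most $C\mathcal A+C_\Gamma R$.

At the remaining points outside $M$, we have $|H'(\Phi)|\lesssim\Theta^{p-1}$. For $x\notin M$ and $y\in M$, \eqref{K2} gives $\Theta(x)^{p-1}\lesssim(1+|x-y|/R)^{7/2}$. Hence, by \eqref{phi},
\[
\int_{\Mh\setminus M}\varphi\,\Theta^{p-1}\rho_\alpha\,dx\lesssim\varphi(x_\alpha).
\]
These points therefore contribute at most $CRW$.

\emph{Step 4: conclusion.} By Lemma~\ref{reflection}, the term containing $|S|$ has a non-positive integral. By Lemma~\ref{data}, the last term contributes at most $C_\Gamma RB$. Altogether,
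\[
\Gamma\mathcal A+\frac c2\mathcal D\le C\mathcal A+CRW+C_\Gamma RB .
\]
For $\Gamma\ge2C$, this implies
\begin{equation}\label{energy}
\Gamma\mathcal A+\mathcal D\le C_1RW+C_\Gamma RB .
\end{equation}
On the other hand, $\int_M\varphi\rho_\alpha\,dx\gtrsim\varphi(x_\alpha)$. The Cauchy--Schwarz inequality and the last bound in \eqref{H} give
\[
W\lesssim\iint_M\varphi\,P\lesssim\Big(\frac{\mathcal D}h\Big)^{1/2}\mathcal A^{1/2}\le\frac{\Gamma\mathcal A+\mathcal D}{R\sqrt\Gamma}.
\]
Combining this with \eqref{energy}, we obtain $W\le C_2\Gamma^{-1/2}W+C_\Gamma B$, where $C_2$ does not depend on $\Gamma$. Fix $\Gamma\ge4C_2^2$. As $W$ is finite, $W\lesssim B$. Since $\varphi$ is bounded below, \eqref{Vell} gives \eqref{mainest}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tv}]
On monotone faces, \eqref{nondeg} gives $\nu|e||u_K-u_{K_e}|\le|D_{K,e}|$. On top faces, \eqref{hyp2} gives $\del_kq_K^+\gtrsim|e|$, so that $|e||u_K^+-u_K|\lesssim|D_{K,e}|$. Hence $\TV(u^h)\le CV(u^h)\le CB$.

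By Helly's theorem, a subsequence converges in $L^1(M)$ to some $u\in BV(M;\Ical)$. Take a fixed $\psi\ge0$ in \eqref{identity}. The last two sums are $O(hV(u^h))$ and $O(h^{1/2})$, respectively. By \eqref{Ssign}, $\int_k^{k_+}S\ge-C(u_B^h-k)_+$. In the limit,
\[
\int_M\Omega(u,k)\cdot\nabla\psi+C\int_{\del M}\psi\,(u_B-k)_+\ge0 .
\]
Changing the sign of the unknown gives the analogous inequality for the negative parts. Test functions supported in the interior give the entropy inequalities. Test functions concentrating at $\del M$ give the boundary condition of Definition~\ref{def:sol}.

Uniqueness follows by the classical argument. Let $u$ and $v$ be two entropy solutions with the same data, and let $Y=\sgn(u-v)(f(u)-f(v))$. Kruzkov's doubling of variables \cite{Kruzkov} gives $\dive Y\le0$ in the interior. At a boundary point, let $k$ be the median of $u$, $v$ and $u_B$. Adding the boundary conditions for $u$ and $v$ at this level gives $Y\cdot\nn\ge0$. By \eqref{hyp2} and the Gauss--Green formula,
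\[
\int_Me^{-t}|u-v|\le\int_Me^{-t}\,Y\cdot\nabla t=\int_Me^{-t}\dive Y-\int_{\del M}e^{-t}\,Y\cdot\nn\le0 .
\]
So $u=v$, and the whole family converges. Finally, apply this to the implicit Lax--Friedrichs scheme on uniform subdivisions of a fixed triangulation, with averaged data. Lower semicontinuity gives $\TV(u)\le C(1+\TV(u_B))$.
\end{proof}

\section*{Appendix}

We show that Theorem~\ref{tv} extends neither to degenerate numerical viscosities nor to individual time slices.

\paragraph{Example 1.} This is a simple example in the spirit of \cite{Despres}. Consider $\del_tu+\del_{x_1}u=0$ on $\TT^2$, with the upwind flux and the data $\one_{0<x_1<1/2}$. Divide the torus into horizontal strips of height $h$, and cut these alternately into cells of length $h$ and $2h$. Take $\Delta t$ to be a small fixed multiple of $h$. The strips do not interact. By the central limit theorem, at time $t$ each front is asymptotically an error function, with variance $(h-\Delta t)t$ or $(2h-\Delta t)t$ according to the strip. Neighboring strips thus differ by at least $c\sqrt{ht}$ in $L^1(dx_1)$, and $\TV(u^h)\ge ch^{-1/2}$. The defects $D_{K,e}$ vanish on the horizontal faces, in agreement with Theorem~\ref{main}.

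\paragraph{Example 2.} We prove Theorem~\ref{slices}. The mesh will expose a thin traveling pulse to a sequence of finer and finer oscillations of the numerical viscosity. The basic step is the following.

\medskip\noindent
\textbf{Lemma A.} \emph{For each $\eta>0$ there is $c>0$ with the following property. Given $w_0\in C^\infty(\TT^2)$, there are an arbitrarily small time $\tau>0$ and a smooth function $a:\TT^2\to[1,1+\eta]$ such that the solution of $\del_tw=\dive(a\nabla w)$, $w(0)=w_0$, satisfies}
\[
\|\nabla w(\tau)\|_{L^1}\ge(1+c)\|\nabla w_0\|_{L^1}.
\]

\begin{proof}
Let $a_0(s)=1+\eta(1+\cos s)/2$, and let $\zeta(\theta,s)$ be the $2\pi$-periodic solution of
\[
\del_\theta\zeta=\del_s\big(a_0(1+\del_s\zeta)\big),\qquad\zeta(0,\cdot)=0 .
\]
The function $\xi=\del_s\zeta(1,\cdot)$ has mean zero. It does not vanish identically, because $\int a_0(1+\del_s\zeta)^2ds$ is non-increasing in $\theta$ and decreases strictly at $\theta=0$.

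Let $\mathbf e$ be one of the unit vectors $(1,0)$ and $(1,1)/\sqrt2$. Take $a(y)=a_0(\mathbf e\cdot y/\epsilon)$, where $\epsilon\to0$ through values for which $a$ is periodic. The function
\[
w_0(y)+\epsilon\,(\mathbf e\cdot\nabla w_0)(y)\,\zeta(t/\epsilon^2,\mathbf e\cdot y/\epsilon)
\]
solves the equation for $0\le t\le\epsilon^2$, up to a residual which is bounded, together with its derivatives in the variables $(t/\epsilon^2,y/\epsilon)$. By the maximum principle, it differs from $w$ by $O(\epsilon^2)$. By the Schauder estimates in these variables, the gradients differ by $O(\epsilon)$ at time $\tau=\epsilon^2$. It follows that
\[
\|\nabla w(\epsilon^2)\|_{L^1}-\|\nabla w_0\|_{L^1}\longrightarrow\int_{\TT^2}\Psi_{\mathbf e}(\nabla w_0),\qquad
\Psi_{\mathbf e}(\mathbf p)=\frac1{2\pi}\int_0^{2\pi}\big|\mathbf p+(\mathbf e\cdot\mathbf p)\,\xi(s)\,\mathbf e\big|\,ds-|\mathbf p| .
\]
The function $\Psi_{\mathbf e}$ is continuous and homogeneous of degree one. By Jensen's inequality it is non-negative, and it is positive unless $\mathbf p$ is parallel or orthogonal to $\mathbf e$. No $\mathbf p\ne0$ is parallel or orthogonal to both of our vectors. The sum of the two functions $\Psi_{\mathbf e}$ is therefore at least $4c|\mathbf p|$ for some $c>0$. One of the two choices of $\mathbf e$, with $\epsilon$ small, gives the claim.
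\end{proof}

\begin{proof}[Proof of Theorem \ref{slices}]
Fix a small $\eta>0$, and let $A'>0$ be arbitrary. Apply Lemma A finitely many times, starting from $w_0=\sin(2\pi y_1)$. We obtain a time $T_*\le1/2$ and a coefficient $a(t,y)\in[1,1+\eta]$, smooth in $y$ and piecewise constant in $t$, whose solution satisfies $\|\nabla w(T_*)\|_{L^1}\ge A'$. Set $a=1$ for the remaining values of $t\in\RR/\mathbb Z$.

\emph{The mesh.} Let $h=N^{-2}$ with $N$ a large integer, and divide $\TT^3$ into cubes of side $h$. Put $y=N(x_2,x_3)$. Modify each face normal to $x_2$ or $x_3$ by raising two congruent pyramids, in opposite directions, over two fixed disjoint subsquares of side $h/4$. Choose their height so that the total area of the face becomes $a(x_1,y)h^2$, with $a$ evaluated at the center of the face. For small $\eta$, the heights are less than $h/20$. Each flat piece is regarded as a face.

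The volumes of the cells are unchanged, and so is the integral of the normal over each modified face. Take $\Delta t=\nu_0h$ with $\nu_0=1/40$. Then \eqref{CFL} holds, and \eqref{mesh} holds with a constant independent of $A'$ and with mesh size comparable to $h$. Index the cells by $(i,i')\in\mathbb Z\times\mathbb Z^2$. The scheme reads
\[
u^{j+1}_{i,i'}=(1-2\nu_0)u^j_{i,i'}+\tfrac32\nu_0u^j_{i-1,i'}+\tfrac12\nu_0u^j_{i+1,i'}
+\nu_0\sum_{|l'-i'|=1}a_{i,i',l'}\big(u^j_{i,l'}-u^j_{i,i'}\big).
\]
It is linear, monotone and conservative, hence a contraction in $\ell^1$.

\emph{The data.} Let $g_i^0=1$ for $0\le i<N$, and $g_i^0=0$ otherwise. Take $u^0_{i,i'}=g_i^0w_0(y_{i'})$. The pulse has width $h^{1/2}$ and its transverse gradient is $O(h^{-1/2})$. Hence $|u^0|\le1$, and $\TV(u^0)$ is bounded by an absolute constant.

\emph{The solution.} Let $g^j$ solve the scheme without its last sum. Then $g^j\ge0$ and $\sum_ig_i^j=N$. This one-dimensional scheme diminishes the variation, so $\sum_i|g_i^{j+1}-g_i^j|\le C$. The sequence $g^j/N$ is the law of a random walk with mean velocity $1$ and variance $O(h)$. All but $o(N)$ of the mass of $g^j$ therefore lies in $|x_1-t_j|\le h^{1/4}$.

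The cells have spacing $h^{1/2}$ in the variable $y$. Inserting $U^j_{i,i'}=g_i^jw(t_j,y_{i'})$ into the scheme thus leaves the residual
\[
\Delta t\Big((g_i^{j+1}-g_i^j)\,\del_tw+g_i^j\dive_y\big((a(t_j,\cdot)-a(x_1,\cdot))\nabla_yw\big)+O(h^{1/2})(g_i^j+g_i^{j+1})\Big).
\]
The finitely many steps that contain a switching time of $a$ are exceptional; there the residual is $O(\Delta t)(g_i^j+g_i^{j+1})$. The middle term vanishes for $|x_1-t_j|\le h^{1/4}$, unless $t_j$ is within $h^{1/4}$ of a switching time. Summing the residuals and using the $\ell^1$ contraction, we obtain
\[
\|u^j-U^j\|_{\ell^1}=o(N\cdot N^4)\qquad\text{for }t_j\le T_* ,
\]
where $N^4$ is the number of indices $i'$.

Let $t_j\uparrow T_*$ as $N\to\infty$. The function $W_{i'}=N^{-1}\sum_iu^j_{i,i'}$ is $1$-periodic in $y$, and it converges to $w(T_*)$ in $L^1(\TT^2)$. There are $N^2$ periods. By the triangle inequality,
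\[
\TV(u^j)\ge h^2\cdot N\cdot N^2\sum_{\text{one period}}|W_{i'}-W_{l'}|=\TV_{\TT^2}(W),
\]
where the sum runs over pairs of neighboring indices. By lower semicontinuity, $\liminf\TV(u^j)\ge A'$. Taking $A'>A$ completes the proof.
\end{proof}

\end{document}
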